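# Alexandrov–Fenchel inequalities on Gårding components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Ma proved that ideal Gårding polynomials are preserved by polarization and are characterized by a Lorentzian condition involving one base point. We prove their structure theorem for any number of base points. We also strengthen its conclusion for every ideal polynomial: the polarization is Lorentzian simultaneously at arbitrarily many base points that differ only in one block of variables. One block is optimal. As consequences, Gårding's inequality and the Alexandrov–Fenchel inequality hold on the entire component for all polarized right-Noetherian polynomials and for determinants of M-matrices. We also obtain a fully mixed Hodge index theorem on Kähler manifolds.

## 1. Introduction

### Setting

A set $U\subset\mathbb R^n$ is an *up-set* if $U+\mathbb R^n_{\ge0}\subset U$. For a real polynomial $g$, let $C_g$ be the connected component of $\{g>0\}$ that is an up-set, if there is one. A *derivative* of $f$ is a nonzero polynomial $\partial^\alpha f$, with $\alpha=0$ allowed.

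Following [FM1, FM2], a nonzero polynomial $f$ is *Gårding* if $C_g$ exists for every derivative $g$, and $C_g\subset C_{\partial_i g}$ whenever $\partial_i g\ne0$. It is *ideal* if all these components are convex. Univariate Gårding polynomials are Lin's right-Noetherian polynomials [L]. They need not be real-rooted.

For $\kappa_i\ge\max(1,\deg_{x_i}f)$, the *polarization* $\Pi_\kappa f$ replaces $x_i^k$ by $\sigma_k(x_{i1},\dots,x_{i\kappa_i})/\binom{\kappa_i}{k}$. The variables $x_{i1},\dots,x_{i\kappa_i}$ form a *block*. An affine map is *strictly positive* if its matrix is nonnegative and has no zero row.

For $g$ of degree $d$, put $\hat g(x,x_0)=x_0^dg(x/x_0)$. A point $a$ is lifted to $\hat a=(a,1)$, and a direction $v$ is identified with $(v,0)$. For a form $P$ of degree $d$, write $P[v_1,\dots,v_d]=D_{v_1}\cdots D_{v_d}P$. The *mixed value*
$$M_g(a_1,\dots,a_d)=\tfrac1{d!}\,\hat g[\hat a_1,\dots,\hat a_d]$$
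satisfies $M_g(a,\dots,a)=g(a)$. For a nonempty finite list of points $\mathbf a=(a_1,\dots,a_\nu)$, put
$$H_{\mathbf a}g(s,x)=\hat g\big(s_1\hat a_1+\dots+s_\nu\hat a_\nu+(x,0)\big).$$
For $\nu=1$ this is the localized homogenization of [FM2].

### Previous results

The main theorem of Fang and Ma [FM2, Theorem 1.3] says that the following are equivalent for a Gårding polynomial $f$:

- $f$ is ideal;
- $f$ is a strictly positive pullback of a multi-affine ideal polynomial;
- $\Pi_\kappa f$ is ideal;
- $g^{1/\deg g}$ is concave on $C_g$ for every nonconstant derivative $g$;
- $\log g$ is concave on $C_g$ for every derivative $g$;
- $H_ag$ is Lorentzian for every derivative $g$ and every *single* point $a\in C_g$.

They also show that stable polynomials, polarizations of univariate Gårding polynomials, and eigen-polynomials of nonnegative matrices are ideal [FM2, Theorem 1.4]. The second family extends Lin's convexity theorem [L]. Their later paper [FM3] lifts this family to Hermitian matrices. It proves Hodge–Riemann relations in which *one* class solving the associated equation is mixed with Kähler classes [FM3, Theorem 1.3].

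For hyperbolic polynomials, Gårding's theory [G] allows many points at once. For all $a_j$ in the component and arbitrary $b$,
$$M_f(a_1,\dots,a_{d-1},b)^2\ge M_f(a_1,\dots,a_{d-2},a_{d-1},a_{d-1})\,M_f(a_1,\dots,a_{d-2},b,b),\tag{AF}$$
$$M_f(a_1,\dots,a_d)\ge\prod_{j=1}^d f(a_j)^{1/d}.\tag{G}$$
Xiao [X] derived mixed Hodge index theorems from this theory. For ideal polynomials, the Lorentzian condition of [FM2] gives (AF) and (G) when the $a_j$ have a common lower bound in $C_f$. It does not cover general points of $C_f$.

### New results

**Definition.** Let $1\le r\le\infty$. A Gårding polynomial is *$r$-ideal* if $H_{\mathbf a}g$ is Lorentzian for every derivative $g$ and every finite list $\mathbf a$ in $C_g$ with at most $r$ distinct points.

**Theorem A.** Let $f$ be Gårding, let $F=\Pi_\kappa f$, and let $1\le r\le\infty$. The following are equivalent.

- **(a)** $f$ is $r$-ideal.
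- **(b)** $f$ is a strictly positive pullback of a multi-affine $r$-ideal polynomial.
- **(c)** $F$ is $r$-ideal.
- **(d)** Let $g$ be any derivative, let $0\le k<d=\deg g$, and let $a_1,\dots,a_k\in C_g$ include fewer than $r$ distinct points. Then $x\mapsto M_g(a_1,\dots,a_k,x,\dots,x)$ is positive on $C_g$, and its $(d-k)$-th root is concave there.
- **(e)** $F$ is Gårding, and the following holds for every derivative $G$ of $F$ and every block. If $\mathbf a$ is a finite list in $C_G$, **of any length**, whose points take at most $r$ values after that block is deleted, then $H_{\mathbf a}G$ is Lorentzian.

For $r=1$, these conditions are also equivalent to $f$ being ideal, and to the log-concavity of every derivative on its component.

The main theorem of [FM2] is the case $r=1$ without (e). Condition (e) is new already for $r=1$, where it strengthens the conclusion under the same hypothesis. All cases $r\ge2$ are new.

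Section 8 gives an ideal polynomial that is not $2$-ideal. Thus ideality does not imply (AF), and one block cannot be replaced by two in (e). Nevertheless, all three families of [FM2, Theorem 1.4] have the strongest property.

**Theorem B.** The following polynomials are $\infty$-ideal. In particular, they satisfy (AF) and (G) on their entire components.

1. Real stable polynomials whose top-degree part has nonnegative coefficients.
2. Polarizations $F=\Pi_nf$ of univariate Gårding polynomials.
3. The polynomials $\det(\operatorname{diag}x-N)$, with $N$ entrywise nonnegative.
4. Products and strictly positive pullbacks of $\infty$-ideal polynomials.

In case 2, (AF) and (G) also hold for $\Phi(A)=F(\lambda(A))$ on the set $\mathcal C$ of Hermitian matrices whose eigenvalue vector $\lambda(A)$ lies in $C_F$. The matrices need not commute.

Case 1 is Gårding's theorem, and the other cases are new. Case 3 gives Alexandrov's mixed discriminant inequality for nonsingular M-matrices with common off-diagonal entries, with no symmetry assumption.

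Now let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Let $f(t)=\sum_k\binom dk b_kt^k$ be Gårding of degree $d$, with $2\le d\le n$. Let $\alpha_1,\dots,\alpha_d$ be smooth closed real $(1,1)$-forms whose eigenvalues with respect to $\omega$ lie in $C_{\Pi_nf}$ at every point. With $\alpha_I=\bigwedge_{i\in I}\alpha_i$, put
$$\Theta_j=\sum_{I\subset\{1,\dots,j\}}b_{|I|+d-j}\;\alpha_I\wedge\omega^{\,n-d+j-|I|},\qquad V(\alpha_1,\dots,\alpha_d)=\int_X\Theta_d .$$

**Theorem C.** The pairing $\int_X\beta\wedge\gamma\wedge\Theta_{d-2}$ on $H^{1,1}(X,\mathbb R)$ has signature $(1,h^{1,1}-1)$. It is negative definite on $\{\beta:\int_X\beta\wedge\Theta_{d-1}=0\}$. Moreover,
$$V(\alpha_1,\dots,\alpha_d)^2\ge V(\alpha_1,\alpha_1,\alpha_3,\dots,\alpha_d)\,V(\alpha_2,\alpha_2,\alpha_3,\dots,\alpha_d),$$
and $V(\alpha_1,\dots,\alpha_d)\ge\prod_jV(\alpha_j,\dots,\alpha_j)^{1/d}>0$.

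### Method and credit

The main new ingredient is the monotonicity formula (4) in Section 4. It transports a signature condition while all the base points move simultaneously.

The proofs do not rely on results of [FM1–FM3], but they use several of their ideas. Partial polarization, the use of Brunn–Minkowski, and reparametrization by a lower-order quotient appear in [FM2]. Section 5 follows the Lieb–Sokal scheme used in [BB, BH, FM1, FM2]. Section 7 uses the elliptic correction of [X, C, FM3].

## 2. Preliminaries

We use the following facts about Lorentzian polynomials. In degree at most one, Lorentzian means having nonnegative coefficients. We write $\operatorname{ind}Q$ for the number of positive eigenvalues of a quadratic form $Q$.

**(L1)** Products and nonnegative linear substitutions preserve Lorentzian polynomials [BH, Corollary 2.32, Theorem 2.10]. Quadratic derivatives of a Lorentzian polynomial have index at most one.

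**(L2)** A form with nonnegative coefficients is Lorentzian if its quadratic derivatives have index at most one and its derivatives of degree at least two are indecomposable [ALOV, Theorem 3.2], [BH, Theorem 2.30]. Here *indecomposable* means not a sum of two nonzero polynomials in disjoint sets of variables.

We also use three elementary facts.

**(Q1)** Suppose $\operatorname{ind}Q\le1$ and $Q(v,v)>0$. Then $Q\le0$ on $v^\perp$, and every isotropic vector of $v^\perp$ lies in $\ker Q$. In particular, $Q(v,w)^2\ge Q(v,v)Q(w,w)$ for all $w$.

**(Q2)** Let $Q=R(\xi)+2\eta\,\ell(\xi)$, where $\eta\in\mathbb R$, $R$ is quadratic and $\ell\neq0$ is linear. Then $\operatorname{ind}Q\le1$ if and only if $R\le0$ on $\ker\ell$.

Indeed, the latter condition makes $Q\le0$ on a hyperplane. Conversely, suppose $\operatorname{ind}Q\le1$, $R(\xi)>0$ and $\ell(\xi)=0$. Then (Q1) puts $(0,1)$ in $\ker Q$, which forces $\ell=0$.

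**(Q3)** Let $P$ be a form of degree $d\ge2$ with $P(\hat a)>0$. The Hessian of $x\mapsto P(\hat x)^{1/d}$ at $a$ is negative semidefinite if and only if $\operatorname{ind}P[\hat a,\dots,\hat a,\cdot,\cdot]\le1$. This follows by taking the Schur complement with respect to $\hat a$.

Nonempty up-sets are connected, and any two of them meet. This gives a recognition principle.

**(R)** If $\Omega$ is a nonempty open up-set, $g>0$ on $\Omega$, and $g\le0$ on $\partial\Omega$, then $\Omega=C_g$. If also every nonzero $\partial_ig$ is Gårding and positive on $\Omega$, then $g$ is Gårding.

If $g$ is Gårding and $a\in C_g$, then $g(a+x)$ has nonnegative coefficients. Hence the top-degree part of $g$ has nonnegative coefficients.

**Lemma 1.** Let $f$ be Gårding. Let $t$ be a variable with coordinate vector $e$, and suppose $g=\partial_tf\ne0$.

1. Every $a\in C_g$ satisfies $a+se\in C_f$ for large $s$.
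2. $C_f=C_g\cap\{f>0\}$, and $f\le0$ on $\partial C_g$.
3. A line parallel to $e$ that meets $C_f$ meets it in a half-line bounded below.

*Proof.* For $a\in C_g$ and $s\ge0$ we have $f(a+se)\ge f(a)+sg(a)$. Suppose $a\in C_g$ and $f(a)>0$. Join $a$ to a point of $C_f$ by a path in $C_g$. For large $s$, the translate of this path by $se$ lies in $\{f>0\}$. So do the segments joining the old endpoints to the new ones. Thus $a\in C_f$. This proves the identity in 2, and 1 follows.

If $a\in\partial C_g$ and $f(a)>0$, a small ball about $a$ lies in $\{f>0\}$ and meets $C_f$. Then $a\in C_f\subset C_g$, which is impossible because $C_g$ is open.

For 3, let $j=\deg_tf$. On the line, $\partial_t^{j-1}f$ is affine with positive slope, and it is positive on $C_f$. ∎

**Lemma 2.** Let $\Omega$ be open. Let $g$ be a polynomial that is positive and locally log-concave on $\Omega$ and vanishes on $\partial\Omega$. Suppose there is a vector $v$ such that:

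- $\Omega+sv\subset\Omega$ for $s\ge0$, and $D_vg\ge0$ on $\Omega$;
- for all $a,b\in\Omega$, the segment $[a,b]+sv$ lies in $\Omega$ for large $s$.

Then $\Omega$ is convex.

*Proof.* If $s\ge0$ and $[a,b]+sv\subset\Omega$, then $g\ge\min(g(a),g(b))>0$ on this segment. The set of such $s$ is therefore closed in $[0,\infty)$. It is also open and nonempty, so it contains $0$. ∎

**Lemma 3.** For a Gårding polynomial $f$, the following are equivalent:

1. $f$ is ideal;
2. $g^{1/\deg g}$ is locally concave on $C_g$ for every nonconstant derivative $g$;
3. every derivative $g$ is locally log-concave on $C_g$.

In this case every derivative satisfies $\deg\partial^\alpha f=\deg f-|\alpha|$.

*Proof.* Clearly 2 implies 3. Lemma 2 with $v=\mathbf 1=(1,\dots,1)$ shows that 3 implies 1.

Assume 1, and induct on the degree of a derivative $g=g(x,t)$. Here $t$ is any variable with $g_t\ne0$. Put $k=\deg g_t$. By induction, the set
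$$\{(x,t,s,z):\ (x,s)\in C_g,\ s<t,\ 0<z_l<g_t(x,s)^{1/k}\ \text{for }1\le l\le k\}$$
is convex. (There is no $z$ if $k=0$.) By Lemma 1(3), its section over $(x,t)\in C_g$ is bounded and has $(k+1)$-dimensional volume $\int g_t\,ds=g(x,t)$.

By Brunn–Minkowski, $g^{1/(k+1)}$ is concave on $C_g$. It therefore grows at most linearly along $a+s\mathbf 1$. Since $g(a+s\mathbf 1)$ has degree $\deg g$ in $s$, we get $\deg g=k+1$. ∎

## 3. A signature criterion

Fix $r$, and let $S$ be a set of variables. Call a list of points *$S$-admissible* if it has at most $r$ distinct points after the coordinates in $S$ are deleted.

Let $\mathcal L(S)$ consist of $0$ and the Gårding polynomials such that $H_{\mathbf a}g$ is Lorentzian for every derivative $g$ and every $S$-admissible list $\mathbf a$ in $C_g$. The nonzero members of $\mathcal L(\emptyset)$ are the $r$-ideal polynomials, and $\mathcal L(S)\subset\mathcal L(\emptyset)$.

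**Proposition 4.** A Gårding polynomial $f$ lies in $\mathcal L(S)$ if and only if
$$\operatorname{ind}\hat g[\hat a_1,\dots,\hat a_{d-2},\cdot,\cdot]\le1\tag{H}$$
for every derivative $g$ of degree $d\ge2$ and every $S$-admissible list $a_1,\dots,a_{d-2}$ in $C_g$. In this case $f$ is ideal, and every nonconstant derivative $g$ satisfies (G) for $S$-admissible lists in $C_g$.

*Proof.* The linear map $(s,x)\mapsto\sum s_j\hat a_j+(x,0)$ is onto. So (H) is necessary by (L1).

Assume (H). Taking equal points and applying (Q3) and Lemma 3 shows that $f$ is ideal.

To prove (G), fix an admissible list $a_1,\dots,a_d$ in $C_g$. Put $a_j(\tau)=a_j+\tau\mathbf 1$ for $\tau\ge0$; this list is also admissible. For $\beta\in\mathbb N^d$ with $|\beta|=d$, let $m_\beta(\tau)$ be the mixed value in which $a_j(\tau)$ occurs $\beta_j$ times. For large $\tau$, all $m_\beta(\tau)$ are positive.

Whenever they are all positive, (H) and (Q1) give
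$$m_\beta^2\ge m_{\beta+e_i-e_j}\,m_{\beta-e_i+e_j}\qquad(i\ne j,\ \beta_i,\beta_j\ge1).$$
Consider $\varphi(\beta)=\log m_\beta-\sum_j\frac{\beta_j}d\log g(a_j(\tau))$. Among its minimizers, choose one with $\sum\beta_j^2$ largest. The displayed inequality forces this minimizer to be a vertex $de_j$, where $\varphi=0$. Hence
$$m_\beta(\tau)\ge\prod_jg(a_j(\tau))^{\beta_j/d}\ge\prod_jg(a_j)^{\beta_j/d}>0.$$
By continuity, positivity and this bound persist down to $\tau=0$. This proves (G).

Now let $\mathbf a$ be any admissible list in $C_g$. By Lemma 3, $\partial^\alpha\hat g=\widehat{\partial^\alpha g}$ whenever $\partial^\alpha g\neq0$. Therefore:

> $(*)$ For $|\alpha|+|\beta|=d$, the coefficient of $s^\beta x^\alpha$ in $H_{\mathbf a}g$ is positive if $\partial^\alpha g\ne0$, and is zero otherwise.

So the support of $H_{\mathbf a}g$, and of each of its derivatives, is closed under replacing one factor of a monomial by $s_1$. In a derivative of degree at least two, every other variable that occurs thus shares a monomial with $s_1$. These derivatives are indecomposable. The quadratic derivatives are pullbacks of forms in (H). Now (L2) applies. ∎

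By Lemma 3, (Q3) and Proposition 4, **$1$-ideal is the same as ideal**.

**Lemma 5.**

1. $\mathcal L(\{t\})=\mathcal L(\emptyset)$ for any single variable $t$.
2. If $f_i\in\mathcal L(S_i)$, $i=1,2$, have disjoint sets of variables, then $f_1f_2\in\mathcal L(S_1\cup S_2)$. Unused variables may be added or removed.
3. Univariate Gårding polynomials are $\infty$-ideal.
4. A real stable $f\ne0$ whose top-degree part has nonnegative coefficients is $\infty$-ideal.

*Proof.* 1. A $\{t\}$-admissible list $\mathbf a$ lies on at most $r$ lines parallel to the $t$-axis. Let $\mathbf a'$ consist of its lowest point on each line. Then $H_{\mathbf a}g$ is a nonnegative linear substitution in $H_{\mathbf a'}g$.

2. The derivatives are products $g_1g_2$, with components $C_{g_1}\times C_{g_2}$. The polynomial $H_{\mathbf a}(g_1g_2)$ factors accordingly, so (L1) applies. Unused variables do not affect (H).

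3. Such a polynomial is ideal, hence $1$-ideal. Apply part 1 with $r=1$: every list is $\{t\}$-admissible.

4. Stability implies that $\hat f$ is hyperbolic, with an open hyperbolicity cone $\Lambda$ containing $\mathbb R^n_{>0}\times\{0\}$. By [G], differentiation in a direction of $\Lambda$ preserves hyperbolicity, and the new cone contains $\Lambda$. So for $v_j\in\Lambda$ we have $\hat f[v_1,\dots,v_d]>0$ and $\operatorname{ind}\hat f[v_1,\dots,v_{d-2},\cdot,\cdot]=1$.

By (R), $C_f=\{a:\hat a\in\Lambda\}$. For $a$ in this open set, $f(a+x)$ has nonnegative coefficients. Hence each nonzero $\partial_if$ is positive on $C_f$ and has a nonnegative top-degree part. It is also stable, by Gauss–Lucas. Induction, (R) and Proposition 4 finish the proof. ∎

## 4. Polarization

For $m\ge\max(1,\deg_tf)$, define
$$T_mf(x,t,z)=f(x,t)+\frac{z-t}{m}\,\partial_tf(x,t).$$
This is the $m$-fold polarization in $t$, evaluated at $(t,\dots,t,z)$. Applying $T_m,T_{m-1},\dots,T_2$ in turn, with a new variable each time, gives the full polarization in $t$.

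**Theorem 6.** If $f\in\mathcal L(S)$ and $t\in S$, then $T_mf\in\mathcal L(S\cup\{z\})$.

*Proof.* Induct on $d=\deg f$, and put $g=\partial_tf$ and $F=T_mf$. The claim is immediate if $g=0$ or $d\le1$. Assume $g\ne0$ and $d\ge2$. Then $\deg g=d-1$ by Lemma 3, and $\deg F=d$.

By induction, the polynomials
$$\partial_{x_i}F=T_m\partial_{x_i}f,\qquad \partial_zF=\tfrac1m g,\qquad \partial_tF=\tfrac{m-1}mT_{m-1}g$$
lie in $\mathcal L(S\cup\{z\})$. The last one is read as $0$ if $m=1$.

Use the linear coordinates $a=(x,t)$ and $u=(z-t)/m$, so that $F=f+ug$. Put
$$\Omega=\{(a,u):a\in C_g,\ F(a,u)>0\}.$$
By Proposition 4, it suffices to prove two things: that $F$ satisfies (H) for admissible lists in $\Omega$, and that $F$ is Gårding with $C_F=\Omega$.

**Step 1: reformulating (H).** Let $k=d-2$, and let $(a_j,u_j)$, $1\le j\le k$, be an admissible list in $\Omega$.

If $g_t=0$, then $F=f(x,t+u)$. The map $(x,t,u)\mapsto(x,t+u)$ sends $\Omega$ into $C_f$ by Lemma 1, and it preserves admissibility. So (H) holds in this case.

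Assume $g_t\ne0$ in the rest of Steps 1–3. Then $m\ge2$. Write $\langle\cdots\rangle=\hat f[\cdots]$, and let $e$ be the $t$-direction. Let $p=(\hat a_1,\dots,\hat a_k)$. Superscripts on $p$ indicate omitted entries.

Since $\hat F=\hat f+uD_e\hat f$, the form in (H), evaluated at $(\xi,\eta)$, is $R(\xi)+2\eta\langle p,e,\xi\rangle$, where
$$R(\xi)=\langle p,\xi,\xi\rangle-\sum_ju_jE_j,\qquad E_j=-\langle p^j,e,\xi,\xi\rangle.$$
The number $c=\langle p,e,e\rangle$ is positive, by Proposition 4 applied to $g_t$. By (Q2), we must show that $R(\xi)\le0$ whenever
$$\langle p,e,\xi\rangle=0.\tag{1}$$

**Step 2: an estimate from the induction hypothesis.** In this step, $a_1,\dots,a_k$ is any admissible list in $C_g$, and $\xi$ is any vector satisfying (1). Put
$$\rho_j=\frac{g(a_j)}{g_t(a_j)}>0,\qquad b_j=\langle p^j,e,e,\xi\rangle,\qquad B_{ij}=\frac{2b_ib_j}{c}-c_{ij},$$
where $c_{ij}=\langle p^{ij},e,e,\xi,\xi\rangle$ for $i\ne j$, and $c_{jj}=0$. We claim that
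$$|(Bv)_j|\le E_j\quad\text{for all }j,\text{ whenever }|v_i|\le\rho_i\text{ for all }i.\tag{2}$$

By induction, $G=T_{m-1}g$ lies in $\mathcal L(S\cup\{z\})$. In the coordinates $(a,u')$ with $u'=(z-t)/(m-1)$, we have $G=g+u'g_t$. If $v_i<\rho_i$ for all $i$, the points $(a_i,-v_i)$ form an admissible list in $C_G$, by Lemma 1(2) applied to $G$ and $z$. Let $P=(P_1,\dots,P_k)$ be their lifts.

Put $\Xi=(\xi,\eta)$ with $\eta=c^{-1}\sum_iv_ib_i$. Then
$$\hat G[P,\Xi]=\langle p,e,\xi\rangle-\sum_iv_ib_i+\eta c=0.$$
By Proposition 4, the form $\hat G[P^j,\cdot,\cdot]$ has index at most one and is positive at $P_j$. We have just shown that $\Xi$ is orthogonal to $P_j$. So (Q1) gives
$$0\ge\hat G[P^j,\Xi,\Xi]=-E_j-\sum_iv_ic_{ij}+2\eta b_j=-E_j+(Bv)_j.$$
Applying this to $v$ and $-v$, and passing to the limit, proves (2). In particular, $E_j\ge0$.

**Step 3: the monotonicity formula.** Return to the list of Step 1, and let $\xi$ satisfy (1). Choose $\varepsilon>0$ smaller than every $F(a_j,u_j)$. Put
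$$q_j=\frac{f(a_j)-\varepsilon}{g(a_j)},\qquad W=\langle p,\xi,\xi\rangle+\sum_jq_jE_j.$$
Since $-u_j<q_j$ and $E_j\ge0$, we have $R(\xi)\le W$. We show that $W\le0$ by moving the points.

By Lemma 1, the line $a_j+\mathbb Re$ meets $C_g$ in a half-line. On it, $f$ increases strictly from a nonpositive value to $+\infty$. So this half-line contains a unique point where $f=\varepsilon$, and that point lies in $C_f$.

Move each $a_j$ towards this point according to
$$\dot a_j=v_je,\qquad v_j=-\operatorname{sgn}(q_j)\,\rho_j,$$
and stop it on arrival. All quantities are evaluated at the current positions. The speed $g/g_t$ is smooth and positive on the compact segment travelled. So the motion is piecewise smooth and ends in finite time. The list stays in $C_g$, and it stays admissible because $t\in S$.

To preserve (1), replace the initial vector $\xi_0$ at each time by $\xi=\xi_0-c^{-1}\langle p,e,\xi_0\rangle e$. Differentiating (1) gives
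$$\dot\xi=\theta e,\qquad\theta=-c^{-1}\sum_iv_ib_i.$$
By multilinearity and (1),
$$\frac{d}{d\tau}\langle p,\xi,\xi\rangle=-\sum_jv_jE_j,\qquad \dot E_j=-\sum_iv_ic_{ij}-2\theta b_j=(Bv)_j,\qquad \dot q_j=v_j\Big(1-\frac{q_j}{\rho_j}\Big).\tag{3}$$
The terms $v_jE_j$ cancel in $\dot W$. Using (2), we obtain
$$\boxed{\ \dot W=\sum_j\big(|q_j|E_j+q_j(Bv)_j\big)\ge0.\ }\tag{4}$$

At the final time, all $q_j$ vanish and the points form an admissible list in $C_f$. There $\operatorname{ind}\langle p,\cdot,\cdot\rangle\le1$, since $f\in\mathcal L(S)$. Because $c>0$, (1) and (Q1) give $W=\langle p,\xi,\xi\rangle\le0$. By (4), $W\le0$ initially as well. This proves (H). If $k=0$, no motion is needed.

**Step 4: $F$ is Gårding.** We return to the coordinates $(x,t,z)$, and we again allow $g_t=0$.

Over $\partial C_g$ we have $F=f\le0$ by Lemma 1. So $F$ vanishes on $\partial\Omega$. By (H) with equal points and (Q3), $F^{1/d}$ is locally concave on $\Omega$. Since $C_g$ is convex, Lemma 2 with $v=e_z$ shows that $\Omega$ is convex.

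An open convex set that contains a ray is invariant under translation in the direction of that ray. The set $\Omega$ contains rays in the direction $e_z$. It contains rays in the directions $e_{x_i}$, because it contains $\{(x,t,t):(x,t)\in C_f\}$.

For the $t$-direction, write
$$\Omega=\{(x,t)\in C_g,\ z>\zeta(x,t)\},\qquad \zeta=t-mf/g.$$
Fix $(x,t_0)\in C_f$. As $t\to\infty$, we have $f/g=t/l+O(1)$, where $1\le l=\deg f(x,\cdot)\le m$. So $\zeta(x,t)$ is bounded above for $t\ge t_0$, and $\Omega$ contains a ray in the $t$-direction. Thus $\Omega$ is an up-set, and $\zeta$ is nonincreasing in every variable.

It remains to check that the nonzero first derivatives of $F=g\,(z-\zeta)/m$ are positive on $\Omega$. This is clear for $\partial_zF$. Let $\partial$ be $\partial_t$ or $\partial_{x_i}$.

- If $\partial g\ne0$, then $\partial F\ge(z-\zeta)\,\partial g/m>0$.
- If $g_t=0$, then $\partial_tF=(1-1/m)g$.
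- If $\partial_{x_i}g=0$, then $\partial_{x_i}F=\partial_{x_i}f$ is independent of $t$. If nonzero, it is positive on $C_f$, hence on $C_g$ by Lemma 1(1).

By (R), $F$ is Gårding and $C_F=\Omega$. ∎

## 5. Convolution and pullback

**Lemma 7.** Let $yg(x)+h(x)$ be ideal, with $g\ne0$. If $\partial_ig=0$, then $\partial_ih=cg$ for a constant $c\ge0$.

*Proof.* By Lemma 1, the component is $\{x\in C_g,\ y>-\psi(x)\}$, where $\psi=h/g$. So $\psi$ is concave and nondecreasing on $C_g$.

The set $C_g$ is a union of lines parallel to $e_i$. On each of them, $\psi$ is a concave nondecreasing polynomial, hence affine. If $x\le x'$, then $\psi(x+se_i)\le\psi(x'+se_i)$ for all real $s$, so the two slopes agree. Any two points of $C_g$ have a common upper bound. Thus $\partial_i\psi$ is a nonnegative constant. ∎

**Lemma 8.** Let $g\ne0$. If $F_i=yg(x)+h_i(x)$ is $r$-ideal for $i=1,2$, then so is $F=yg+h_1+h_2$.

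*Proof.* Induct on $\deg g$. By Lemma 1,
$$\Omega:=\{x\in C_g,\ F>0\}=\{(x,y_1+y_2):(x,y_i)\in C_{F_i}\}.$$
This is a nonempty open up-set. Over $\partial C_g$ we have $F_i\le0$, so $F\le0$ on $\partial\Omega$. The identity
$$\partial_{x_j}F(x,y_1+y_2)=\partial_{x_j}F_1(x,y_1)+\partial_{x_j}F_2(x,y_2)$$
shows that each nonzero $\partial_{x_j}F$ is positive on $\Omega$. It is $r$-ideal, by induction if $\partial_jg\ne0$, and by Lemma 7 otherwise. Also $\partial_yF=g$. So $F$ is Gårding by (R), and it remains to check (H) for $F$ itself.

By Lemma 3, the polynomials $F,F_1,F_2$ all have degree $d=\deg g+1$. Take a list $(a_j,y_j)$, $1\le j\le d-2$, in $\Omega$ with at most $r$ distinct points. Split $y_j=y_{j1}+y_{j2}$ with $(a_j,y_{ji})\in C_{F_i}$, using the same splitting for equal points.

The three forms in (H) are then $R_1+2\eta\ell$, $R_2+2\eta\ell$ and $R_1+R_2+2\eta\ell$, with the same $\ell=\hat g[\hat a_1,\dots,\hat a_{d-2},\cdot]$. By (G) for $g$, we have $\ell\ne0$. Now apply (Q2). ∎

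**Proposition 9.** Let $P(x,u)$ and $Q(x',w)$ be $r$-ideal polynomials in disjoint variables. Suppose they are multi-affine in $u=(u_1,\dots,u_n)$ and $w=(w_1,\dots,w_n)$ respectively. Then
$$P\star Q=\sum_{I\subset[n]}\partial_u^IP(x,0)\;\partial_w^{[n]\setminus I}Q(x',y)$$
is $r$-ideal or zero.

*Proof.* First consider an $r$-ideal polynomial $K=uwg+uh_1+wh_2+h_0$, where $u,w$ are single variables not occurring in $g$ or the $h_i$. With $y=u+w$,
$$(\partial_u+\partial_w)K=yg+h_1+h_2 .$$
If $g\ne0$, this is $r$-ideal by Lemma 8 applied to $\partial_uK$ and $\partial_wK$. If $g=0$ and $h_1\ne0$, Lemma 7 gives $h_2=ch_1$ with $c\ge0$, so it equals $(1+c)\partial_uK$. If $g=h_1=0$, it equals $\partial_wK$. In all cases it is $r$-ideal or zero.

The product $PQ$ is $r$-ideal by Lemma 5. Apply the preceding operation to each pair $(u_i,w_i)$ in turn. The result depends on $u,w$ only through $y=u+w$. Evaluating at $u=0$, $w=y$ identifies it with $P\star Q$. ∎

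If $Z$ is a multi-affine polynomial, then
$$\big(Z(\partial)\,u_1\cdots u_n\big)\star Q=Z(\partial)Q.\tag{5}$$
For $0\neq v\ge0$, the polynomial $D_v(u_1\cdots u_n)$ is stable with nonnegative coefficients. By Lemma 5(4) and (5), $D_v$ therefore maps multi-affine $r$-ideal polynomials to $r$-ideal polynomials or zero.

**Corollary 10.** If $F$ is multi-affine and $r$-ideal, and $\mu$ is strictly positive, then $F\circ\mu$ is $r$-ideal.

*Proof.* Every derivative of $F\circ\mu$ has the form $G\circ\mu$, where $G\neq0$ is obtained from $F$ by operators $D_v$ with $v\ge0$. So $G$ is $r$-ideal.

Strict positivity gives $\deg(G\circ\mu)=\deg G$ and $\mu^{-1}(C_G)\ne\emptyset$. By (R), $C_{G\circ\mu}=\mu^{-1}(C_G)$. These components are nested, because every nonzero $D_vG$ with $v\ge0$ is positive on $C_G$. Finally, $H_{\mathbf a}(G\circ\mu)$ is a nonnegative linear substitution in $H_{\mu(\mathbf a)}G$. ∎

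## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By Lemma 5(1) and Theorem 6, polarizing one variable maps $\mathcal L(\emptyset)$ into $\mathcal L(S)\subset\mathcal L(\emptyset)$, where $S$ is the new block. Polarize all the variables, doing the chosen block last. This proves (a)⇒(e).

The implication (e)⇒(c) is immediate. Diagonal specialization gives (c)⇒(b). Corollary 10 gives (b)⇒(a).

Assume (a). In (d), the list $a_1,\dots,a_k,x,\dots,x$ has at most $r$ distinct points. So positivity follows from Proposition 4. Concavity is trivial when $d-k=1$. Otherwise it follows from (H), from (Q3) applied to $D_{\hat a_1}\cdots D_{\hat a_k}\hat g$, and from the convexity of $C_g$.

Conversely, assume (d), and take a list as in (H) with at most $r$ distinct points. Let $x$ be one of its points, or any point of $C_g$ if the list is empty. Let $a_1,\dots,a_k$ be the entries different from $x$. Then (d) and (Q3) give (H), hence (a).

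The additional statements for $r=1$ were proved in Lemma 3 and after Proposition 4. ∎

**Proof of Theorem B.** An $\infty$-ideal polynomial satisfies (G) and (AF), by Proposition 4 and (Q1).

Case 1 is Lemma 5(4). Case 2 follows from Lemma 5(3) and Theorem A with $r=\infty$.

In case 4, closure under pullbacks follows from Theorem A(b), since strictly positive maps compose. A product is the diagonal pullback of a product in disjoint variables.

For case 3, let $J\ne\emptyset$ and $c\ge0$. The polynomial $\prod_{j\in J}u_j-c$ is the polarization of the Gårding polynomial $t^{|J|}-c$. Hence
$$(1-c\,\partial^J)\,u_1\cdots u_n=\Big(\prod_{j\in J}u_j-c\Big)\prod_{j\notin J}u_j$$
is $\infty$-ideal. By (5), $1-c\,\partial^J$ preserves multi-affine $\infty$-ideal polynomials. The cycle expansion of the determinant reads
$$\det(\operatorname{diag}x-N)=\prod_\gamma\big(1-N_\gamma\,\partial^{J(\gamma)}\big)\;x_1\cdots x_n.$$
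Here $\gamma$ runs over the simple directed cycles on $[n]$, including loops. The set $J(\gamma)$ is its vertex set, and $N_\gamma\ge0$ is the product of the entries of $N$ along it. This proves case 3.

The statement about Hermitian matrices is trivial in degree one. Otherwise it is part 1 of the next proposition. ∎

**Proposition 11.** Let $f$ be univariate Gårding of degree $d$, with $2\le d\le n$. Let $F,\Phi,\mathcal C$ be as in Theorem B. For $A_1,\dots,A_{d-1}\in\mathcal C$, put $Q=\hat\Phi[\hat A_1,\dots,\hat A_{d-2},\cdot,\cdot]$.

1. $\operatorname{ind}Q=1$, and $\Phi$ satisfies (AF) and (G) on $\mathcal C$.
2. $Q(\mathrm{Id},\mathrm{Id})>0$, and $Q(\hat A_{d-1},U)>0$ for every nonzero positive semidefinite $U$.
3. If $B\ne0$ is Hermitian and $Q(\hat A_{d-1},B)=0$, then $Q(B,B)<0$.

*Proof.* Choose positive semidefinite matrices $U_l$ that span the Hermitian matrices and include $\mathrm{Id}$ and $U$. Put
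$$L(z,y)=\sum_lz_lU_l+\operatorname{diag}y.$$
The polynomial $\det L$ is stable, has nonnegative coefficients, and is multi-affine in $y$. Write $F=\sum_Ic_Iu^I$. By Proposition 9,
$$\Psi=F\star\det L=\sum_Ic_I\det L_I=\Phi\circ L$$
is $\infty$-ideal. Here $L_I$ is a principal submatrix. The last equality holds because $c_I$ depends only on $|I|$, and the principal $k\times k$ minors sum to $\sigma_k(\lambda)$.

The set $C_F$ is symmetric. By continuity and monotonicity of the ordered eigenvalues, (R) gives $C_\Psi=L^{-1}(\mathcal C)$. Since $L$ is onto, part 1 follows.

Part 2 follows from $(*)$ applied to $\Psi$. The required derivatives are nonzero, since $D_{\mathrm{Id}}^2\Phi(t\,\mathrm{Id})=f''(t)$ and $D_U\Phi(t\,\mathrm{Id})=f'(t)\operatorname{tr}U/n$.

For part 3, (Q1) gives $Q(B,B)\le0$, and equality implies $B\in\ker Q$. Suppose $B\in\ker Q$.

If $d\ge3$, let $Q_A$ be the form with $A_1$ replaced by $A\in\mathcal C$. Then $Q_A(\hat A_1,B)=Q(\hat A,B)=0$, so $Q_A(B,B)\le0$. This affine function of $A$ vanishes at the interior point $A_1$ of $\mathcal C$, so it vanishes identically. By (Q1), $B\in\ker Q_A$.

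Repeating this, we may replace all of $A_1,\dots,A_{d-2}$ by $t\,\mathrm{Id}$ for large $t$. Divide by $t^{d-2}$ and let $t\to\infty$. For every $d\ge2$ we obtain
$$\sigma_d[\mathrm{Id},\dots,\mathrm{Id},B,B']=0\quad\text{for all Hermitian }B'.$$
The left side is a positive multiple of $\operatorname{tr}B\operatorname{tr}B'-\operatorname{tr}BB'$. Thus $B=(\operatorname{tr}B)\,\mathrm{Id}$. Since $n\ge2$, this gives $B=0$. ∎

## 7. Proof of Theorem C

At each point, identify real $(1,1)$-forms with Hermitian matrices using an $\omega$-unitary frame. For $\xi_j=(\beta_j,c_j)$,
$$\frac1{d!}\hat\Phi[\xi_1,\dots,\xi_d]\,\omega^n=\sum_{I\subset[d]}b_{|I|}\Big(\prod_{j\notin I}c_j\Big)\beta_I\wedge\omega^{n-|I|}.$$
Indeed, both sides are symmetric and multilinear, and they agree on the diagonal. Hence
$$\mathcal Q(\xi,\xi')=\frac1{d!}\int_X\hat\Phi[\hat\alpha_1,\dots,\hat\alpha_{d-2},\xi,\xi']\,\omega^n$$
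is a well-defined form on $H^{1,1}(X,\mathbb R)\oplus\mathbb R$. Its restriction to $H^{1,1}$ is the pairing in the theorem.

By Proposition 11(2), the operator $\varphi\mapsto i\partial\bar\partial\varphi\wedge\Theta_{d-1}/\omega^n$ is elliptic. It is self-adjoint because $\Theta_{d-1}$ is closed. Its kernel consists of the constants, by the maximum principle. So its range consists of all smooth functions of mean zero.

Let $\xi=(\beta,c)$ satisfy $\mathcal Q(\hat\alpha_{d-1},\xi)=0$. By the previous paragraph, we can change $\beta$ within its class so that $\hat\Phi[\hat\alpha_1,\dots,\hat\alpha_{d-1},\xi]=0$ at every point. Proposition 11(1) and (Q1) then give $\mathcal Q(\xi,\xi)\le0$. If $c=0$ and $[\beta]\ne0$, the inequality is strict by Proposition 11(3).

This proves negative definiteness on the stated hyperplane. Since $\int_X\omega^2\wedge\Theta_{d-2}>0$ by Proposition 11(2), the signature is $(1,h^{1,1}-1)$.

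We have also shown that $\operatorname{ind}\mathcal Q\le1$. By the pointwise inequality (G), $V$ is positive on every list formed from the $\alpha_j$. So (Q1) gives the first inequality of the theorem, after relabelling. The second follows from the first by the minimizer argument in the proof of Proposition 4. ∎

## 8. Sharpness

Put $u=3x+2y$, $v=2x+3y$, and
$$f(x,y)=uv\,(u^2+uv+v^2).$$
By (R), $C_f=\{u>0,\ v>0\}$, which is convex. Moreover,
$$\partial_xf=2u^3+13u^2v+12uv^2+3v^3=(2u+v)\big(u+(3+\sqrt6)v\big)\big(u+(3-\sqrt6)v\big),$$
and $\partial_yf$ is obtained by exchanging $u$ and $v$. Both derivatives are stable, have positive coefficients, and are positive on $C_f$. Hence $f$ is ideal.

Let $a$ and $b$ be the points with $(u,v)=(1,0)$ and $(u,v)=(0,1)$. From $f=u^3v+u^2v^2+uv^3$ we get
$$M_f(a,a,b,b)^2=\tfrac1{36}<\tfrac1{16}=M_f(a,a,a,b)\,M_f(a,b,b,b).$$
This strict violation of (AF) persists at nearby points $a',b'\in C_f$. So $f$ is not $2$-ideal.

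The polarization $F$ of $f$ has two blocks. By the proof of Corollary 10, the diagonal images of $a',b'$ form a list $\mathbf a$ in $C_F$. The polynomial $H_{\mathbf a}F$ specializes to $H_{(a',b')}f$, so it is not Lorentzian. Thus Theorem A(e) fails for $r=1$ if two blocks are allowed to vary.

We do not determine whether the classes of $r$-ideal polynomials for $2\le r\le\infty$ are pairwise distinct.
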